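\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Constraining a $\Lambda=\Lambda_0+3\beta H^2$ decaying vacuum with the radiation era and with halo turnaround}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the law $\Lambda=\Lambda_0+3\beta H^2$, for which star formation gave $\beta\lesssim0.1$ and later fits reached the level $10^{-3}$--$10^{-4}$. If the vacuum has been decaying into cold dark matter since nucleosynthesis, a non-negative dark matter density requires $\beta\le1.5\times10^{-7}$, whatever the vacuum perturbations. For an unclustered vacuum with an arbitrary decay history in the radiation era, we obtain the small-scale transfer function in closed form. It gives a sharp bound on $\Lambda(t)$ and implies that the decay reduces star formation. If $H$ is instead the local expansion rate, we prove that the nonlinear evolution of a halo through turnaround is ill posed for every $\beta\neq0$. The known limit $\beta\lesssim10^{-7}$ for that version then becomes $\beta=0$.
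\end{abstract}

\maketitle

\section{Introduction}

The acceleration of the universe is well described by a cosmological constant, but the smallness of this constant is unexplained \cite{Weinberg89}. This has kept alive the idea that the vacuum energy was larger in the past and has been decaying into other components. A much studied decay law is
\begin{equation}
\Lambda=\Lambda_0+3\beta H^2 .
\label{law}
\end{equation}
It was introduced on phenomenological grounds \cite{Freese,Carvalho} and later related to the running of the vacuum energy in quantum field theory, where $\beta$ is usually called $\nu$.

Bessada and Miranda \cite{BM} let an unclustered vacuum decay into dust, and followed the density perturbations through halo formation to the cosmic star formation rate (CSFR). They found $\beta\lesssim0.1$. Later work is much more sensitive. With decay into dark matter alone, a global fit gave $\beta=(1.58\pm0.42)\times10^{-3}$ \cite{Sola18}, and extended laws with conserved radiation are being fitted to current data \cite{Kardaddech}. With decay into both matter and radiation, the limit is $\beta\le1.54\times10^{-4}$ at 68\% confidence \cite{Zhang}. Couplings to photons or baryons are also restricted by the baryon-to-photon ratio \cite{Yu}.

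One may instead read $3H$ as the local expansion scalar of the matter \cite{Fabris}. The vacuum then acts much like a bulk viscosity \cite{Zimdahl}. In an expanding background small-scale perturbations freeze for $\beta>0$ and are unstable for $\beta<0$, which leaves the window $0\le\beta\lesssim10^{-7}$ \cite{GengLee}.

In this work we tighten the limits for decay into dark matter and for the local reading. The gain comes from two stages of structure formation. In the radiation era, the energy released by the vacuum is a fraction $\beta$ of the radiation density, and this can exceed the whole dark matter density. At the turnaround of a halo, the effective viscosity changes sign.

Several ingredients are borrowed. The background solution is known \cite{Sola18}, and positivity of the densities has been used to test other dark-sector couplings \cite{Westhuizen}. Our transfer function extends the matching calculation of \cite{HS,Weinberg02}, and the related suppression for late-forming dark matter is studied in \cite{Sarkar}. The change of type at turnaround is that of Kannai's unsolvable operator $\partial_t+t\partial_x^2$ \cite{Kannai}. To our knowledge, the bounds (\ref{bbn}) and (\ref{sharp}), the formulas (\ref{ratio}) and (\ref{Tquad}), and the results of Section \ref{sec:turn} are new.

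Section \ref{sec:models} sets out the background and perturbation equations and derives the positivity bound. Section \ref{sec:hier} treats the transfer function, star formation and turnaround. The numerical limits are given in Section \ref{sec:test}, and Section \ref{sec:conc} discusses their scope.

\section{Cosmological models with vacuum decay}
\label{sec:models}

\subsection{The background equations}

We take a flat Friedman-Robertson-Walker (FRW) universe, with $c=1$, $\kappa^2=8\pi G$ and $a=1$ today. It contains cold dark matter of density $\rho_d$ and a vacuum of density $\rho_\Lambda=\Lambda/\kappa^2$. Baryons, photons, pairs and neutrinos form a separately conserved component with density $\rho_s$ and pressure $P_s$. Then
\begin{align}
2\dot H&=-\kappa^2(\rho_d+\rho_s+P_s),\\
\dot\rho_d+3H\rho_d&=F\equiv-\dot\rho_\Lambda .
\label{cont}
\end{align}
For the law (\ref{law}) the source term is
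\begin{equation}
F=3\beta H(\rho_d+\rho_s+P_s),
\label{source}
\end{equation}
and equation (\ref{cont}) integrates to
\begin{equation}
a^{3(1-\beta)}\rho_d=\rho_{d,0}-3\beta\int_a^1b^{2-3\beta}(\rho_s+P_s)\,db .
\label{rhod}
\end{equation}
For baryons plus radiation this is equation (10) of \cite{Sola18}.

Let $\beta\ge0$, and suppose that the law holds for $a\ge a_i=1/(1+z_i)$. A gas of particles cannot have a negative density. By (\ref{rhod}), $\rho_d\ge0$ throughout this period if and only if
\begin{equation}
3\beta\int_{a_i}^1b^{2-3\beta}(\rho_s+P_s)\,db\le\rho_{d,0}.
\label{iff}
\end{equation}
Choose a constant $\tilde\rho_r$ such that $\rho_s+P_s\ge\frac43\tilde\rho_ra^{-4}$ on the interval. Since $b^{-3\beta}\ge1$, the left-hand side of (\ref{iff}) is at least $4\beta\tilde\rho_rz_i$. Hence
\begin{equation}
\beta\le\frac{\rho_{d,0}}{4\tilde\rho_r\,z_i}.
\label{pos}
\end{equation}
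No assumption about perturbations has been made.

\subsection{The equations for matter-density perturbations}

Consider a late-time FRW region containing dust and vacuum. Its scale factor is $R$, its curvature is $\mathcal K$, and $H=\dot R/R$. We write
\begin{equation}
\mu=\kappa^2\rho_d,\qquad e=\mu+\Lambda,
\end{equation}
and denote the expansion scalar of the dust by $\Theta$. In the comoving gauge define $X=R^3\delta e$ and $Y=-R^2\delta\Theta$. The relativistic perturbation equations for a fluid with pressure $-\rho_\Lambda$ are \cite{Bardeen}
\begin{equation}
\dot X=R\mu Y,\qquad \dot Y=\frac{X}{2R}+\frac{q^2}{\mu}\,\delta\Lambda ,
\label{GR}
\end{equation}
where $q^2+3\mathcal K$ is the eigenvalue of minus the comoving Laplacian.

An \emph{unclustered} vacuum has $\delta\Lambda=0$, and the dust is geodesic \cite{Wands,Borges}. With $\delta=\delta\rho_d/\rho_d$ and $Q=F/\rho_d$, equations (\ref{GR}) then give
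\begin{equation}
\ddot\delta+(2H+Q)\dot\delta-(4\pi G\rho_d-2HQ-\dot Q)\delta=0,
\end{equation}
which is the growth equation of \cite{BM}.

A \emph{local} vacuum obeys
\begin{equation}
\Lambda=\Lambda_0+\tfrac13\beta\Theta^2 ,
\label{local}
\end{equation}
so that $\delta\Lambda=2\beta H\delta\Theta$. For its nonlinear evolution well inside the horizon, we use the Newtonian equations with the vacuum pressure force included:
\begin{align}
(\partial_t+\mathbf u\cdot\nabla)e&=-\mu\Theta,\qquad \Theta=\nabla\cdot\mathbf u,\nonumber\\
(\partial_t+\mathbf u\cdot\nabla)\mathbf u&=-\nabla\Phi+\mu^{-1}\nabla\Lambda,\label{newt}\\
\nabla^2\Phi&=\tfrac12\mu-\Lambda .\nonumber
\end{align}
Their uniform solutions $\mathbf u=H\mathbf r$ are the top-hats of the spherical collapse model. These obey the FRW equations
\begin{equation}
\dot e=-3H\mu,\qquad 3\ddot R/R=\Lambda-\tfrac12\mu .
\label{tophat}
\end{equation}

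\section{The hierarchical structure formation scenario}
\label{sec:hier}

\subsection{The transfer function}

The modes that form galaxies enter the horizon long before equality. We follow them for an unclustered vacuum with an arbitrary decay history. As in \cite{Weinberg02}, we work at leading order for $k\gg k_{\rm eq}$, and treat radiation as a perfect fluid and all matter as pressureless. We assume that $\rho_\Lambda$ is small compared with the radiation density, and that the decay is concentrated well before equality.

Let $\tau$ be conformal time and $m(\tau)=a^3\rho_d$. Let $m_\infty$ be the value of $m$ after the decay. Then
\begin{equation}
\chi(\tau)=1-m(\tau)/m_\infty
\end{equation}
is the fraction of the dark matter still to be created. We use the synchronous gauge comoving with the dark matter, and put $D=-h/2$, where $h$ is the trace of the metric perturbation. The source $F$ is unperturbed in this gauge, so energy conservation reads
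\begin{equation}
\partial_\tau(a^3\delta\rho_d)=m\,\partial_\tau D .
\label{mD}
\end{equation}
This equation is regular even where $\rho_d$ vanishes.

Deep in the radiation era, $D$ is driven by the radiation contrast $\delta_r$ alone. With $x=k\tau/\sqrt3$, and primes denoting $d/dx$,
\begin{equation}
(xD')'=3\delta_r/x,\qquad \delta_r''+\delta_r=\tfrac43D'' .
\end{equation}
The adiabatic solution with primordial amplitude $\zeta$ is $xD'=6\zeta K$, $\delta_r=2\zeta xK'$, where
\begin{align}
K(x)&=1-\frac{2\sin x}{x}+\frac{2(1-\cos x)}{x^2}\nonumber\\
&=2\int_0^1s\,(1-\cos sx)\,ds .
\label{K}
\end{align}
The second form shows that $0\le K\le x^2/4$. It also shows that
\begin{equation}
\mathcal D(x)\equiv\int_0^xK\,\frac{dx}{x}
\end{equation}
approaches $\ln x+\gamma_E-\frac12$ at large $x$, where $\gamma_E$ is Euler's constant.

We integrate (\ref{mD}) with no primordial isocurvature mode. After horizon entry and after the decay, but still before equality, this gives
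\begin{align}
\delta&=6\zeta\left[\ln x+\gamma_E-\tfrac12-S(k)\right],\label{delta}\\
S(k)&=\int_0^\infty\chi(\tau)\,K(k\tau/\sqrt3)\,\frac{d\tau}{\tau}.
\label{S}
\end{align}

From then on $\delta$ obeys the usual M\'esz\'aros equation in $y=a/a_{\rm eq}$ \cite{HS,Weinberg02}. Its growing solution is $1+3y/2$, and its decaying solution behaves as $\ln(4/y)-3$ for $y\ll1$. In the radiation era $x=\sqrt{2/3}\,(k/k_{\rm eq})y$. Matching to (\ref{delta}), we find that the growing solution has the coefficient $6\zeta(L-S)$, where
\begin{equation}
L(k)=\ln\frac{4\sqrt{2/3}\;e^{\gamma_E-7/2}\,k}{k_{\rm eq}}=\ln\frac{0.176\,k}{k_{\rm eq}} .
\end{equation}
Let $\mathcal T_0$ be the transfer function of $\Lambda$CDM with the same final densities. We obtain
\begin{equation}
\frac{\mathcal T(k)}{\mathcal T_0(k)}=1-\frac{S(k)}{L(k)} .
\label{ratio}
\end{equation}

For any decaying vacuum $F\ge0$, so $\chi$ is non-negative and non-increasing. Since $K\ge0$, it follows that $S(k)\ge\chi(\tau)\mathcal D(k\tau/\sqrt3)$ for every $\tau$. Moreover, equation (\ref{cont}) gives
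\begin{equation}
\rho_\Lambda(\tau)-\rho_{\Lambda,\infty}=\int_\tau\frac{dm}{a^3}\le\frac{m_\infty\chi(\tau)}{a^3(\tau)} ,
\end{equation}
where $\rho_{\Lambda,\infty}$ is the vacuum density left after the decay. Combining the two inequalities,
\begin{equation}
\rho_\Lambda(\tau)-\rho_{\Lambda,\infty}\le\frac{m_\infty}{a^3}\,\frac{L(k)\,[1-\mathcal T/\mathcal T_0]}{\mathcal D(k\tau/\sqrt3)} .
\label{sharp}
\end{equation}
A limit on the suppression at one wavenumber thus bounds the vacuum energy throughout the radiation era. The bound is sharp, since a sudden decay just after $\tau$ saturates both inequalities.

We now specialize to (\ref{law}). Equation (\ref{source}) gives $dm/d\ln a=4\beta\rho_{r,0}/a$, where $\rho_{r,0}a^{-4}$ is the radiation density. The omitted terms change $m$ only by $O(\beta)$ per $e$-fold. Therefore
\begin{equation}
\chi=\frac{\tau_*}{\tau},\qquad \frac{a(\tau_*)}{a_{\rm eq}}=\frac{4\beta}{f_d},
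\end{equation}
where $f_d$ is the dark fraction of the matter. The time $\tau_*$ is that at which $\rho_d$ crosses zero.

From (\ref{K}) and $\int_0^\infty(1-\cos sx)x^{-2}dx=\pi s/2$, we have $\int_0^\infty Kx^{-2}dx=\pi/3$. Hence $S=\pi x_*/3$, with $x_*=k\tau_*/\sqrt3$, and
\begin{equation}
\frac{\mathcal T}{\mathcal T_0}=1-\frac{4\pi}{3}\sqrt{\frac23}\;\frac{\beta}{f_d}\,\frac{k/k_{\rm eq}}{\ln(0.176\,k/k_{\rm eq})} .
\label{Tquad}
\end{equation}
The correction is enhanced by the large factor $k/k_{\rm eq}$. For $\beta>0$ the transfer function has a zero.

For small $x_*$ the result hardly depends on the epoch of negative density. Suppose that (\ref{law}) holds only after $\tau_*$, and that the vacuum is merely non-increasing before. Then $\chi\ge\min(1,\tau_*/\tau)$, and $K\le x^2/4$ gives
\begin{equation}
S\ge\frac{\pi x_*}{3}-\frac{x_*^2}{8} .
\label{trunc}
\end{equation}

\subsection{The halo abundance and the cosmic star formation rate}

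If $\rho_d\ge0$, then $\chi\le1$. A decay completed at a time $\tau_e$ well before equality then gives $0\le S\le\mathcal D(k\tau_e/\sqrt3)<L$. Thus $0<\mathcal T\le\mathcal T_0$, and for a fixed primordial spectrum the mass variance $\sigma(M,z)$ is lowered.

The fraction $f_b$ of baryons in halos above a mass $M_{\rm min}$ is the integral of the Sheth-Tormen distribution \cite{ST} above $\delta_c/\sigma(M_{\rm min},z)$. It is therefore lowered too.

In the model of \cite{BM}, stars form from the halo gas on a time scale $\tau_s$ and later return part of their mass. Let $\rho_\star(t)$ be the comoving density of all stars formed up to time $t$, so that $\dot\rho_\star$ is the CSFR. Integrating the gas balance once gives
\begin{equation}
\tau_s\dot\rho_\star+\rho_\star=\rho_{b,0}f_b+\int_0^t\mathcal R(t')\rho_\star(t-t')\,dt' ,
\end{equation}
where $\mathcal R\ge0$ is the mass-return rate of a stellar population.

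Both $\mathcal R$ and the Green function of $\tau_s\partial_t+1$ are non-negative. Solving by iteration shows that $\rho_\star$ is an increasing functional of $f_b$. Vacuum decay in the radiation era therefore reduces the cumulative star formation at every redshift. The enhancement found in \cite{BM} refers to a fixed present-day $\sigma_8$ and a spectral shape independent of $\beta$, and so does not contain this effect.

\subsection{Halo turnaround with a local vacuum}
\label{sec:turn}

Every halo must stop expanding before it can form stars. Consider a top-hat with $\mu>0$ that expands from a time $t_i$ and turns around at $t_{\rm ta}$, with $\dot H(t_{\rm ta})<0$. For the law (\ref{local}), equations (\ref{GR}) become
\begin{equation}
\dot X=R\mu Y,\quad \dot Y=\frac{X}{2R}-q^2\xi Y,\quad \xi=\frac{2\beta H}{\mu R^2}.
\label{lin}
\end{equation}
The diffusion coefficient $\xi$ is negative during expansion if $\beta<0$, and during contraction if $\beta>0$.

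Take $\beta>0$, $X(t_i)>0$ and $Y(t_i)\ge0$. Then $Y$ stays non-negative and $X$ increases. The integrating factor $\Gamma=\exp(q^2\int_{t_{\rm ta}}^t\xi\,dt')$ satisfies $(\Gamma Y)^{\displaystyle\cdot}=\Gamma X/2R$. It has a peak of unit height and of width proportional to $1/q$ at turnaround. For $t>t_{\rm ta}$ and large $q$ we obtain
\begin{equation}
Y(t)\ge\frac{c\,X(t_i)}{q}\exp\left[2\beta q^2\int_{R(t)}^{R_{\rm ta}}\frac{dR}{\mu R^3}\right],
\label{amp}
\end{equation}
with $c>0$ independent of $q$. The damping during the expansion does not help, because gravity regenerates $Y$ at turnaround.

Other local laws that respect time reversal fare no better. Let $\Lambda=\mathcal F(e,\Theta)$ be smooth and even in $\Theta$, and let it reduce to (\ref{law}) with $\beta>0$ on a flat FRW solution. On that solution $6H\mathcal F_e+3\mathcal F_\Theta=6\beta H$, and there are two cases.

If $\mathcal F_\Theta\neq0$ somewhere, then it is negative during some interval, either on that solution or on its time reverse. The fundamental matrix of (\ref{GR}) over that interval has determinant $\exp(-q^2\int\mathcal F_\Theta\,dt/\mu R^2)\ge e^{cq^2}$.

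Otherwise $\mathcal F_e=\beta$, and positive solutions obey $(XY)^{\displaystyle\cdot}\ge2q\sqrt\beta\,XY/R$. In both cases the amplification exceeds every power of $q$.

We now show that the nonlinear terms in (\ref{newt}) do not remove the difficulty. Put $\mathbf r=R\mathbf x$ and
\begin{equation}
\mathbf u=\dot R\mathbf x+\mathbf v,\qquad \Phi=-\tfrac12R\ddot R\,|\mathbf x|^2+\phi .
\end{equation}
We take $e$, $\mathbf v$ and $\phi$ to have period $2\pi/k$ in each coordinate, with $k$ an integer. From now on $\nabla$ refers to $\mathbf x$, and brackets denote spatial averages. The equations are
\begin{align}
\partial_te+R^{-1}\mathbf v\cdot\nabla e&=-\mu\Theta,\nonumber\\
\partial_t(R\mathbf v)+\mathbf v\cdot\nabla\mathbf v&=-\nabla\phi+\mu^{-1}\nabla\Lambda,\label{per}\\
R^{-2}\nabla^2\phi-3\ddot R/R&=\tfrac12\mu-\Lambda .\nonumber
\end{align}
The average of the last equation determines $R(t)$. Define
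\begin{equation}
\delta e=e-\langle e\rangle,\quad \theta=\Theta-3H,\quad U=(\delta e,\mathbf v,\theta),
\end{equation}
so that $\theta=\nabla\cdot\mathbf v/R$. We write $\|\cdot\|$ for the root mean square and $\|\cdot\|_j$ for the Sobolev norm with $j$ derivatives, both on the torus of side $2\pi$.

At $t_i$, let $R$, $H$ and $\langle e\rangle$ be those of the top-hat, and let
\begin{equation}
\delta e=\epsilon\,p(k\mathbf x),\quad \mathbf v=\frac{\epsilon}{k}(\nabla g)(k\mathbf x),\quad \epsilon=k^{-r}.
\label{data}
\end{equation}
Here $p$ and $g$ are any nonzero, smooth, $2\pi$-periodic functions with zero mean. As $k\to\infty$, these ripples tend to zero together with all their derivatives of order less than $r$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\beta\neq0$, $r>8$ and $B>0$. Let $t_f>t_{\rm ta}$ if $\beta>0$, and $t_f>t_i$ if $\beta<0$. For all sufficiently large $k$, equations (\ref{local}) and (\ref{per}) with the data (\ref{data}) have no classical solution of period $2\pi/k$ on $[t_i,t_f]$ that satisfies}
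\begin{equation}
\|U\|_8\le B,\quad |H|\le B,\quad B^{-1}\le R,\mu\le B .
\label{bounds}
\end{equation}

\noindent\emph{Proof.} Suppose that such solutions exist for a sequence $k\to\infty$. Below, $C$ and $c$ are positive constants independent of $k$ and of the mode. We first treat $\beta>0$. By decreasing $t_f$ we may assume that the top-hat is regular on $[t_i,t_f]$, with $\mu>0$, and contracts on $(t_{\rm ta},t_f]$.

\emph{(i) Reduction to mode equations.} Put $\bar\mu=\langle e\rangle-\Lambda_0-3\beta H^2$. Then
\begin{equation}
\mu=\bar\mu+\delta e-2\beta H\theta-\tfrac13\beta\theta^2 .
\end{equation}
Each nonzero Fourier mode has wavenumber $q\ge k$. Hence $\|U-\langle U\rangle\|\le Bk^{-8}$ and $\|\nabla U\|\le Bk^{-7}$. In particular $\bar\mu\ge1/2B$ for large $k$.

For these modes, (\ref{per}) gives the following equations for $X=R^3\delta e$ and $Y=-R^2\theta$:
\begin{align}
\dot X&=R(\bar\mu-6\beta H^2)Y+n_1,\label{X}\\
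\dot Y&=X/2R+(3\beta H-q^2\xi)Y+n_2,\label{Y}
\end{align}
where now $\xi=2\beta H/\bar\mu R^2$.

In position space, the remainders $n=(n_1,n_2)$ are sums of terms $UU$, $U\nabla U$, $\nabla U\nabla U$ and $U\nabla^2U$ with bounded coefficients. Sobolev embedding and interpolation give
\begin{equation}
\|n\|\le C\|U\|_2^2\le C\|U\|^{3/2}\|U\|_8^{1/2}\le C\|U\|^{3/2}.
\label{n}
\end{equation}

Let $\mathbf v_\perp$ be the divergence-free part of $\mathbf v$, including its mean. It vanishes at $t_i$, and $\partial_t(R\mathbf v_\perp)$ is the divergence-free part of
\begin{equation}
\mathbf N=-\mathbf v\cdot\nabla\mathbf v+\frac{2\beta}{3}\left(\frac{\Theta}{\mu}-\frac{3H}{\bar\mu}\right)\nabla\theta .
\end{equation}
This field obeys both $\|\mathbf N\|\le C\|\nabla U\|$ and $\|\mathbf N\|\le C\|U\|^{3/2}$. The rest of $\mathbf v$ has norm at most $R\|\theta\|/k$.

Define
\begin{equation}
A(t)=\sup_{t_i\le t'\le t}\|U(t')\| .
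\end{equation}
The first bound on $\mathbf N$ controls $\langle\mathbf v\rangle$, so $A(t_f)\le Ck^{-7}$.

The averages of (\ref{per}) agree with (\ref{tophat}) up to errors $O(A^{3/2})$. Thus $R$, $H$ and $\langle e\rangle$ converge to their top-hat values, together with their first time derivatives. For large $k$, $H$ has a single zero $t_c$, which tends to $t_{\rm ta}$, and
\begin{equation}
c\le\frac{\xi(t)}{t_c-t}\le C\qquad(t\neq t_c).
\label{xi}
\end{equation}

\emph{(ii) The solution stays of order $\epsilon$.} Let
\begin{equation}
\Gamma(t)=\exp\int_{t_c}^t(q^2\xi-3\beta H)\,dt' .
\end{equation}
Equation (\ref{Y}) becomes
\begin{equation}
(\Gamma Y)^{\displaystyle\cdot}=\Gamma\,(X/2R+n_2).
\label{GY}
\end{equation}
If $t$ lies between $t_c$ and $t'$, then (\ref{xi}) implies
\begin{equation}
\Gamma(t')/\Gamma(t)\le Ce^{-cq^2|t'-t||t'-t_c|}\le Ce^{-cq^2(t'-t)^2}.
\label{Gratio}
\end{equation}

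Fix $t_1\in(t_{\rm ta},t_f)$, and take any $t_3\in[t_1,t_f]$. We integrate (\ref{GY}) forward from $t_i$ when $t\le t_c$, and backward from $t_3$ when $t\ge t_c$. For large $k$ and all $t\in[t_i,t_3]$, this yields
\begin{align}
|Y(t)|\le C\Big[&e^{-q(t-t_i)}|Y(t_i)|+e^{-q(t_3-t)}|Y(t_3)|\nonumber\\
&+N_q+\int_{t_i}^{t_3}e^{-cq^2(t'-t)^2}|X(t')|\,dt'\Big],
\label{Ybound}
\end{align}
where $N_q=\int_{t_i}^{t_3}(|n_1|+|n_2|)\,dt$.

Introduce the weight
\begin{equation}
Z(t)=|X(t_i)|+|Y(t_i)|+N_q+e^{-q(t_3-t)}|Y(t_3)| .
\end{equation}
(If it vanishes, add a positive constant and remove it at the end.) The weight is non-decreasing and obeys $Z(t')\le e^{q|t'-t|}Z(t)$.

Let $J=\sup|X|/Z$. Equation (\ref{Ybound}) gives $|Y|\le C(1+J/q)Z$. Integrating (\ref{X}) then gives $J\le C(1+J/q)$. For large $k$ we conclude that $J\le C$, and so $|X|+|Y|\le CZ$.

We square this bound and sum over modes. Minkowski's inequality and (\ref{n}) bound the contribution of $N_q$ by $CA(t_3)^{3/2}$, and $\mathbf v_\perp$ obeys the same bound. For $t_1\le t_2<t_3\le t_f$ we find
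\begin{equation}
A(t_2)\le C\left[\epsilon+A(t_3)^{3/2}+e^{-k(t_3-t_2)}\right].
\label{iter}
\end{equation}

Now start from $A(t_f)\le Ck^{-7}$. Each use of (\ref{iter}), on a slightly shorter interval, improves a bound $Ck^{-j}$ to $Ck^{-\min(r,3j/2)}$. After a number of steps that depends only on $r$, we reach
\begin{equation}
A(t_1)\le C\epsilon .
\end{equation}

\emph{(iii) The obstruction.} Take $t_3=t_1$. Choose a harmonic present in $p$. The corresponding mode has $q$ proportional to $k$, and $|X(t_i)|\ge c\epsilon$. By step (ii), $|X|+|Y|\le C\epsilon$ and $N_q\le C\epsilon^{3/2}$.

Integrating (\ref{Ybound}) over time gives $\int|Y|\,dt\le C(\epsilon/k+\epsilon^{3/2})$. By (\ref{X}),
\begin{equation}
X(t)=X(t_i)+O(\epsilon/k+\epsilon^{3/2}).
\end{equation}
On the other hand, integrating (\ref{GY}) over the whole interval gives
\begin{equation}
\int_{t_i}^{t_1}\frac{\Gamma X}{2R}\,dt=\big[\Gamma Y\big]_{t_i}^{t_1}-\int_{t_i}^{t_1}\Gamma n_2\,dt .
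\end{equation}
By (\ref{xi}), we have $\Gamma\le C$ everywhere, $\Gamma\le Ce^{-ck^2}$ at both ends, and $\int\Gamma\,dt/2R\ge c/k$. It follows that
\begin{equation}
|X(t_i)|\le C\epsilon\left(k^{-1}+k\epsilon^{1/2}+ke^{-ck^2}\right).
\end{equation}
The bracket tends to zero, which contradicts $|X(t_i)|\ge c\epsilon$.

\emph{(iv) The case $\beta<0$.} Decrease $t_f$ so that $t_f<t_{\rm ta}$. Then $\xi\le-c$ on the whole interval for large $k$. Set $t_c=t_i$ and fix $t_1\in(t_i,t_f)$. The bound (\ref{Gratio}) holds for all $t'\ge t$, so we may always integrate backward from $t_3$. This gives (\ref{Ybound}) without its first term, and the rest of step (ii) is unchanged.

Evaluating that inequality at $t=t_i$, with $t_3=t_1$, gives $|Y(t_i)|\le C(\epsilon/k+\epsilon^{3/2})$. But $|Y(t_i)|\ge c\epsilon$ for any fixed harmonic present in $g$. This contradiction completes the proof. \hfill$\square$

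\medskip
The problem is therefore ill posed in the sense of Hadamard, however many derivatives of the initial data are controlled. For $\beta>0$ the failure occurs within an arbitrarily short time after turnaround. For $\beta=0$ the equations are those of ordinary dust, and the same ripples stay small up to any fixed time before the top-hat collapses.

\section{Testing the $\Lambda=\Lambda_0+3\beta H^2$ model}
\label{sec:test}

We adopt $\Omega_dh^2=0.120$, $\Omega_bh^2=0.0224$ and $k_{\rm eq}=0.0104\,{\rm Mpc}^{-1}$ \cite{Planck}, so that $f_d=0.84$. Here $h$ is the reduced Hubble constant. Equation (\ref{rhod}) shows that $\rho_d$ is negative beyond $z\approx300$ for $\beta=0.1$. For the best fit of \cite{Sola18}, it is negative beyond $z\approx4\times10^5$.

Now let the law hold from the start of nucleosynthesis, at temperature $T=1$ MeV, which corresponds to $z_i=6.0\times10^9$. The photon-pair plasma has $\rho+P=Ts$, where $s$ is its entropy density. The product $sa^3$ is conserved, and $aT\ge(4/11)^{1/3}T_0$. Photons contribute $2.47\times10^{-5}$ to $\Omega h^2$, and three massless neutrinos contribute $1.68\times10^{-5}$. Neutrino masses only increase $\rho_s+P_s$. In (\ref{pos}) we may therefore take
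\begin{equation}
\tilde\Omega_rh^2=\left[(4/11)^{1/3}\,2.47+1.68\right]\times10^{-5}=3.44\times10^{-5},
\end{equation}
which gives
\begin{equation}
\beta\le1.5\times10^{-7}.
\label{bbn}
\end{equation}

This is four orders of magnitude below the value fitted in \cite{Sola18} for the same model, and almost six below the limit of \cite{BM}. The bound is proportional to $\Omega_dh^2$, so it depends little on how that parameter is measured. If baryons are created as well, $\Omega_d$ is replaced by the total matter density and the bound rises by about 20\%.

One might regard $\rho_d$ as an effective quantity that is allowed to be negative. The unclustered model is then still tested by (\ref{Tquad}), which reads
\begin{equation}
\frac{\mathcal T}{\mathcal T_0}=1-\frac{390\,\beta k}{\ln(16.9\,k)},\qquad k\ {\rm in\ Mpc}^{-1}.
\end{equation}
For $\beta=1.58\times10^{-3}$, the amplitude is halved at $k\approx3\,{\rm Mpc}^{-1}$ and vanishes at $k\approx8\,{\rm Mpc}^{-1}$.

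These scales are measured by the Lyman-$\alpha$ forest. The data of \cite{Irsic} extend to $k\approx18.5\,{\rm Mpc}^{-1}$ and exclude thermal relics lighter than $5.7$ keV at 95\% confidence. That mass corresponds to
\begin{equation}
\mathcal T/\mathcal T_0=[1+(0.0101\,k)^{2.24}]^{-4.46},
\end{equation}
a suppression of 10\% at the largest measured $k$.

At the same wavenumber, $\beta=10^{-4}$ gives a suppression of 13\%. By (\ref{trunc}), it still gives more than 11\% if the law starts only at $\tau_*$. The excess over the thermal relic, as a ratio, is larger at smaller measured $k$. This indicates $\beta\lesssim10^{-4}$. It is an estimate from a comparison of linear spectra, and not a likelihood analysis.

Within the range (\ref{bbn}), the transfer function changes by less than $0.1\%$ for $k\le100\,{\rm Mpc}^{-1}$. This covers the halos above $10^6M_\odot$ used in \cite{BM}. No measurable signal is left in the CSFR.

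For the local law, the theorem leaves only $\beta=0$ if (\ref{local}) holds on all scales. If the law is cut off by hand at short distances, (\ref{amp}) shows how small $\beta$ must be. For small $\beta$, $\mu R^3$ is nearly constant, and the exponent at $R=R_{\rm ta}/2$ is $\beta q^2/(\mu R^2)_{\rm ta}$. Using the turnaround overdensity $9\pi^2/16$, we can write it in terms of the initial comoving wavenumber $k$ as
\begin{equation}
1.2\times10^7\,\frac{\beta}{1+z_{\rm ta}}\left(\frac{k}{{\rm Mpc}^{-1}}\right)^2 .
\end{equation}
For a halo turning around at $z_{\rm ta}=5$, with the law valid up to $k=100\,{\rm Mpc}^{-1}$, this reaches unity at $\beta\approx5\times10^{-11}$. Table \ref{tab} collects the limits.

\begin{table*}[t]
\caption{Limits on $\beta$ and the assumptions behind them.}
\label{tab}
\begin{tabular}{lll}
\hline
Assumptions & Earlier work & This work\\
\hline
Decay into dark matter since $T=1$ MeV, $\rho_d\ge0$ & $\lesssim0.1$ \cite{BM}; $(1.58\pm0.42)\times10^{-3}$ \cite{Sola18} & $\le1.5\times10^{-7}$\\
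Decay into dark matter, unclustered, any sign of $\rho_d$ & as above & $\lesssim10^{-4}$ (estimate)\\
Local $H$ on all scales, well-posed collapse & $\lesssim10^{-7}$ \cite{GengLee} & $=0$\\
\hline
\end{tabular}
\end{table*}

\section{Conclusions}
\label{sec:conc}

We have shown that a vacuum obeying $\Lambda=\Lambda_0+3\beta H^2$, and decaying into dark matter since nucleosynthesis, must have $\beta\le1.5\times10^{-7}$. For an unclustered vacuum with an arbitrary decay history in the radiation era, we found the small-scale transfer function and a sharp bound on the vacuum energy. Such a decay reduces the mass that forms stars.

When $H$ is the local expansion rate, we proved that no $\beta\neq0$ gives a well-posed evolution through halo turnaround. The linear result holds in general relativity, and the nonlinear theorem holds for the Newtonian equations. Neither depends on what happens in the radiation era.

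Some versions of the model lie outside these arguments. An unclustered vacuum that decays into radiation during the radiation era evades (\ref{bbn}), and we do not improve the limit of \cite{Zhang} for it. A law proportional to the Ricci scalar \cite{Sola23} has no term that tracks the radiation. Local laws that break time reversal, or that contain $\dot\Theta$, are not covered by Section \ref{sec:turn}. These are the versions in which a detectable running of the vacuum may still be sought.

\end{document}
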